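\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title{Counting the integers for which $n$ and $p(n)$ have the same sum of digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s_q$ be the sum-of-digits function in base $q$, and let $p$ be an integer
polynomial of degree $h\ge2$. Hare, Laishram and Stoll found $\gg N^\gamma$
integers $n<N$ with $|s_q(p(n))-s_q(n)|\le(q-1)/2$, for a small $\gamma>0$.
For $q\ge h^{100h^3}$ we replace this bound by an asymptotic formula, whose
exponent is the analogue of the value $0.75488\dots$ conjectured by Melfi for
binary squares. In base $2$ we show that $s_2(n^2)-s_2(n)$ is bounded by an
absolute constant for at least $N^{0.74}$ integers $n<N$.
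\end{abstract}

\maketitle

\section{Introduction}

For $q\ge2$, write $s_q(n)$ for the sum of the base-$q$ digits of $n$. Let
$p\in\Z[x]$ have degree $h\ge2$ and positive leading coefficient; we ignore the
finitely many $n\ge1$ with $p(n)<0$. The distribution of $s_q(p(n))$ in residue
classes was found by Mauduit and Rivat~\cite{MR} for squares, and by Drmota,
Mauduit and Rivat~\cite{DMR} for polynomials in large prime bases. Comparing
$s_q(p(n))$ with $s_q(n)$ is a problem of a different kind. Since $p(n)$ has $h$
times as many digits as $n$, the two sums agree only on a sparse set.

Melfi~\cite{Me} proved that $s_2(n^2)=s_2(n)$ has $\gg N^{1/40}$ solutions
$n<N$. He conjectured that their number is asymptotic to $N^\beta/\log N$ times
a continuous periodic function of $\log_2N$, where
$\beta=\log_2(27/16)=0.75488\dots$. An upper bound $\ll N^{0.9183}$, announced
by S\'andor, is reported in~\cite{Me2}. Hare, Laishram and Stoll~\cite{HLS}
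raised $1/40$ to $1/19$, and proved for all $q$ and $p$ that
\begin{equation}\label{hls}
 \#\Big\{n<N,\ q\nmid n:\ |s_q(p(n))-s_q(n)|\le\frac{q-1}2\Big\}\gg N^\gamma
\end{equation}
with some $\gamma=\gamma(q,p)>0$. Their study of solutions with a fixed digit
sum was continued in~\cite{A}. These lower bounds come from explicit families
with long runs of equal digits. Here we use Fourier analysis, which reaches
integers without such runs.

Put $A(x)=q^{-1}\sum_{0\le d<q}x^d$. Let $t\in(0,1)$ be the number for which
the probability distribution $\omega(d)=t^d/(qA(t))$ on the digits has mean
$(q-1)/(h+1)$, and define
$$\beta(q,h)=1+\log_q\big(A(t)^hA(1/t)\big).$$
For $q=h=2$ we have $t=1/2$, and $\beta(2,2)$ is Melfi's exponent.

\begin{theo}\label{large}
Let $p\in\Z[x]$ have degree $h\ge2$ and positive leading coefficient, and let
$q\ge h^{100h^3}$. Let $j$ be an integer such that $p(n)-n\equiv j\bmod(q-1)$
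is solvable. Then there is a continuous, strictly positive function $\Phi$ of
period $1$ such that
$$\#\{n<N,\ q\nmid n:\ s_q(p(n))-s_q(n)=j\}
 =\big(\Phi(\log_qN)+o(1)\big)\frac{N^{\beta(q,h)}}{\sqrt{\log N}}.$$
The same holds, with another $\Phi$, without the condition $q\nmid n$.
\end{theo}

The proof is in Section~\ref{sec:large}. The condition on $j$ is necessary,
because $s_q(n)\equiv n\bmod(q-1)$. At least one $j$ with $|j|\le(q-1)/2$
satisfies it. Hence the left side of~\eqref{hls} has an asymptotic formula of the
same shape, and in these bases the supremum of the admissible $\gamma$ is
exactly $\beta(q,h)$. For $p(n)=n^2$ and $j=0$ we obtain the analogue of Melfi's
formula, with $\sqrt{\log N}$ in place of $\log N$.

Some lower bound on $q$ is needed. If $\mathcal H=-\sum\omega(d)\log\omega(d)$,
then
\begin{equation}\label{entropy}
 \beta(q,h)=1-(h+1)\frac{\log q-\mathcal H}{\log q}.
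\end{equation}
A distribution on the nonnegative integers with mean $m$ has entropy at most
$1+\log(m+1)$. So $\beta(q,h)<0$ when $h\le q<((h+1)/2e)^{h+1}$, and there the
formula would contradict~\eqref{hls}.

For binary squares we come within $0.015$ of Melfi's exponent, at the price of
a bounded error in the equation.

\begin{theo}\label{binary}
There is an absolute constant $C$ such that, for every integer $j$ and all
$N\ge N_0(j)$,
$$\#\{n<N,\ n\text{ odd}:\ |s_2(n^2)-s_2(n)-j|\le C\}\ge N^{0.74}.$$
In particular, $s_2(n^2)<s_2(n)$ for at least $N^{0.74}$ integers $n<N$ when
$N$ is large.
\end{theo}

This is proved in Section~\ref{sec:binary}. We are not able to take $C=0$ or to
reach the exponent $\beta(2,2)$, so Melfi's conjecture in base $2$ remains open.

The proof of Theorem~\ref{large} follows Maynard's use of the circle method for
restricted digits~\cite{Ma}, with complex weights on the digits of both $n$ and
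$p(n)$. In base $2$ the Fourier transforms of these weights are far too large.
We replace each weight by the square of a Fourier truncation of its square
root. Similar squares are used in coding theory, for instance by
Tiet\"av\"ainen~\cite{Ti} and by Jordan et al.~\cite{J}. We then control the
lowest and highest quarters of the digits of $n^2$ block by block, and the middle
half by a bilinear estimate.

\section{Proof of Theorem~\ref{large}}\label{sec:large}

We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. The
letter $c$ denotes positive constants, not always the same.

Fix a base $Q\ge2$. A \emph{weight} is a function
$g:\{0,\dots,Q-1\}\to\mathbb C$ such that $|g|$ has mean at most $1$. Put
$$\wh g(\theta)=\frac1Q\sum_{d<Q}g(d)e(-d\theta),\qquad
 \|g\|_*=\sup_\theta\sum_{0\le b<Q}|\wh g(\theta+b/Q)|.$$
Let $0<\kappa\le1$. A \emph{$\kappa$-product of length $M$} is a function
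$G(m)=\prod_{0\le i<M}g_i(m_i)$ on $\Z$, where $m\equiv\sum m_iQ^i\bmod Q^M$ and
the $g_i$ are weights with $\|g_i\|_*\le Q^\kappa$. With $T_M=Q^{-M}\Z/\Z$ we have
$$G(m)=\sum_{\theta\in T_M}\wh G(\theta)e(\theta m),\qquad
 \wh G(\theta)=\prod_{i<M}\wh g_i(Q^i\theta).$$
Each factor of $\wh G$ has modulus at most $1$. The following lemma is a
version of the large sieve and hybrid estimates in~\cite{Ma}.

\begin{lem}\label{mass}
Let $G$ be a $\kappa$-product of length $M$. Let $1\le V\le Q^M$ and $R,B\ge1$.
With constants depending only on $Q$:
\begin{enumerate}
\item[(a)] $\sum_{|v|\le V}|\wh G(x+v/Q^M)|\ll V^\kappa$ for every real $x$.
\item[(b)] The sum of $|\wh G|$ over a set that is $1/V$-spaced modulo $1$ is
$\ll V^\kappa$.
\item[(c)] The sum of $|\wh G(\theta)|$ over those $\theta\in T_M$ within
$B/Q^M$ of a fraction with denominator at most $R$ is $\ll(R^2B)^\kappa$.
\end{enumerate}
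\end{lem}

\begin{proof}
A $\kappa$-product $F$ of length $J$ satisfies
\begin{equation}\label{l1}
 \sum_{0\le b<Q^J}|\wh F(x+b/Q^J)|\le Q^{\kappa J}.
\end{equation}
Indeed, only the first factor depends on the leading digit of $b$, so we may sum
over that digit and use induction.

Take $J$ minimal with $Q^J\ge V$. For (a), keep the last $J$ factors of $\wh G$
and use~\eqref{l1}. For (b), keep the first $J$ factors. Their product $\wh F$ is
a trigonometric polynomial of degree less than $Q^J$, and
$\int_0^1|\wh F|\le Q^{(\kappa-1)J}$ by~\eqref{l1}. The sum is
$\ll V\int_0^1|\wh F|+\int_0^1|\wh F'|$, which is $\ll V^\kappa$ by Bernstein's
inequality.

In (c) we may assume $4R^2B<Q^{M-2}$, by~\eqref{l1}. The arcs around the
fractions are then $1/(2R^2)$-separated. Take $J,J'$ minimal with
$Q^J\ge2R^2$ and $Q^{J'}\ge B$, so that $J+J'\le M$. On each arc, bound the
product of the first $J$ factors by its maximum, and sum the product of the last
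$J'$ factors as in (a). Then sum the maxima as in (b).
\end{proof}

\begin{lem}\label{weyl}
Let $X$ be large in terms of $h$, and let $1\le R\le X^{1/(4h^2)}$. If
$|\sum_{1\le n\le X}e(\alpha_1n+\dots+\alpha_hn^h)|\ge X/R$, then there is a
positive integer $r\ll_hR^{2h}$ with $\|r\alpha_i\|\ll_hR^{2h}X^{-i}$ for
$1\le i\le h$.
\end{lem}

\begin{proof}
By Wooley~\cite[Theorem 1.6]{W}, if the sum has modulus at least
$X^{1-1/(4h^2)}$, there are integers $r,b_i$ with $1\le r\le X^{1/2}$ and
$|r\alpha_i-b_i|\le X^{1/2-i}$. We may take $\gcd(r,b_1,\dots,b_h)=1$. Put
$\Delta=r+\sum_i|r\alpha_i-b_i|X^i\ll X^{1/2}$. By the major arc estimates
\cite[Theorems 7.1--7.3]{V}, the sum is $\ll X\Delta^{-1/(2h)}+\Delta$. Hence
$\Delta\ll R^{2h}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
We take $Q=q$, $\kappa=1/(7h^3)$ and $\beta=\beta(q,h)$. Constants may depend on
$q$, $p$ and $j$. For real $\tau$ consider the weights
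$$g_\tau(d)=\frac{(te(\tau))^d}{A(t)},\qquad
 f_\tau(d)=\frac{(te(\tau))^{-d}}{A(1/t)}.$$
Thus $g_0(d)=q\omega(d)$ and $f_0(d)=q\omega(q-1-d)$.

Let $m=(q-1)/(h+1)$ and $z=1/(1-t^q)$. Computing the mean of $\omega$ gives
$1/(1-t)=m+1+q(z-1)\ge(m+1)z$. Therefore
$$\max\omega=(1-t)z\le\frac1{m+1}\le\frac{h+1}q .$$
In particular $\log q-\mathcal H\le\log(h+1)$, so $\beta>0$ by~\eqref{entropy}.
As $\omega$ is monotone, partial summation gives
$|\wh g_\tau(\theta)|\le\min\big(1,(h+1)/(2q\|\theta-\tau\|)\big)$. Hence
$$\|g_\tau\|_*\le(h+3)(1+\log q)\le q^\kappa .$$
For the last inequality it suffices to consider $q=h^{100h^3}$, where the middle
term is at most $h^{14}$. The same bound holds for $f_\tau$ and for the constant
weight $1$.

Write $N=\xi q^L$ with $\xi\in[1/q,1]$. Put $M=hL+M_0$, where the constant $M_0$
ensures that $p(n)<q^M$ for $1\le n<q^L$. Let $G_\tau$ be the product of $M$
copies of $g_\tau$, and $F_\tau$ the product of $L$ copies of $f_\tau$. Let
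$\chi$ be the indicator function of the conditions $p(n)-n\equiv j\bmod(q-1)$
and, if it is imposed, $q\nmid n$. It has period $q(q-1)$ and positive mean
$\bar\chi$. Define
$$U(\tau)=q^{-L}\sum_{1\le n<N}\chi(n)G_\tau(p(n))F_\tau(n).$$
On the support of $\chi$, the integer $s_q(p(n))-s_q(n)-j$ is divisible by
$q-1$. So the number we want is
\begin{equation}\label{integral}
 (q-1)t^{-j}A(t)^{M_0}q^{\beta L}
 \int_{|\tau|\le1/(2q-2)}U(\tau)e(-j\tau)\,d\tau+O(1).
\end{equation}

\emph{The minor arcs.} By Fourier inversion,
\begin{equation}\label{expand}
 U(\tau)=\sum_{\theta\in T_M}\sum_{\phi\in T_L}
 \wh G_\tau(\theta)\wh F_\tau(\phi)S(\theta,\phi),
\end{equation}
where $S(\theta,\phi)=q^{-L}\sum_{1\le n<N}\chi(n)e(\theta p(n)+\phi n)$. Let
$\Omega(R)$ be the set of pairs in $T_M\times T_L$ of the form
\begin{equation}\label{major}
 \theta=\frac br+\frac v{q^M},\qquad \phi=\frac{b'}{r'}+\frac{v'}{q^L},
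 \qquad r,r',|v|,|v'|\le R,
\end{equation}
with reduced fractions. It has $O(R^6)$ elements.

Expand $\chi$ in additive characters and apply Lemma~\ref{weyl}. If
$p(x)=\sum a_ix^i$, the leading coefficient of the phase is $a_h\theta$, and the
linear one is $a_1\theta+\phi$ plus a multiple of $1/(q(q-1))$. Multiplying the
resulting $r$ by $a_hq(q-1)$ gives approximations to both $\theta$ and $\phi$.
It follows that
$$S(\theta,\phi)\ll R^{-1/(2h)}+q^{-L/(4h^2)}\qquad
 \text{for }(\theta,\phi)\notin\Omega(R).$$
By Lemma~\ref{mass}, the sum of $|\wh G_\tau\wh F_\tau|$ is $\ll R^{6\kappa}$
over $\Omega(R)$, and $\ll q^{(h+1)\kappa L}$ over all pairs. We have
$6\kappa<1/(2h)$ and $(h+1)\kappa<1/(4h^2)$. Summing over the sets
$\Omega(2^{i+1}R)\setminus\Omega(2^iR)$, we find that the pairs outside
$\Omega(R)$ contribute
\begin{equation}\label{tail}
 \ll R^{-c}+q^{-cL}
\end{equation}
to~\eqref{expand}. This estimate holds uniformly for all $\kappa$-products in
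place of $G_\tau$ and $F_\tau$.

Next we use Gelfond's argument~\cite{G}. The terms $d=0,1$ show that
$|\wh g_\tau(\theta)|\le1-c\|\theta-\tau\|^2$. Also
$(q\theta-\tau)-q(\theta-\tau)=(q-1)\tau$. So for $|\tau|\le1/(2q-2)$, one of any
two consecutive factors of $\wh G_\tau$ has modulus at most $1-c\tau^2$. The
contribution of $\Omega(R)$ is therefore $\ll R^6\exp(-c\tau^2L)$. Taking $R$ to
be a small power of $\exp(\tau^2L)$, we obtain
\begin{equation}\label{dominate}
 U(\tau)\ll\exp(-c\tau^2L)\qquad(|\tau|\le1/(2q-2)).
\end{equation}

\emph{The major arcs.} Fix $R$ and a real $u$, put $\tau=u/\sqrt L$, and let
$L\to\infty$. Consider a pair~\eqref{major}. If $r$ divides no power of $q$,
then $\|q^i\theta-\tau\|\ge1/(2r)$ for $i\le M/2$ and large $L$, so
$\wh G_\tau(\theta)\to0$. Otherwise $v$ is an integer for large $L$, and
$\wh g_\tau(q^i\theta)=\wh g_\tau(0)+O(Rq^{i-M})$ as soon as $r\mid q^i$. In that
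case
$$\frac{\wh G_\tau(\theta)}{\wh g_\tau(0)^M}\longrightarrow
 \prod_{i\ge0}\wh g_0(q^ib/r)\prod_{i\ge1}\wh g_0(v/q^i).$$
The same applies to $\wh F_\tau(\phi)$. Let $\sigma^2$ be the variance of
$\omega$. Since $Mm-L(q-1-m)=M_0m$ is bounded, Taylor's formula gives
$$\wh g_\tau(0)^M\wh f_\tau(0)^L\longrightarrow
 \exp(-2\pi^2(h+1)\sigma^2u^2).$$
Finally, for fixed $v,v'$ and uniformly in $\xi$, the sum $S(\theta,\phi)$ tends
to the mean of the periodic function $\chi(n)e(bp(n)/r+b'n/r')$ multiplied by
$$\int_0^\xi e(va_hq^{-M_0}x^h+v'x)\,dx.$$
Letting $R\to\infty$ and using~\eqref{tail}, we get
\begin{equation}\label{limit}
 U(u/\sqrt L)\longrightarrow\Psi(\xi)\exp(-2\pi^2(h+1)\sigma^2u^2)
\end{equation}
uniformly in $\xi$. The function $\Psi$ is a uniform limit of continuous
functions, and so is continuous.

\emph{Positivity.} In $G_0$ and $F_0$, replace the first $K$ and the last $K$
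weights by $1$, and let $U'$ be the resulting value of $U(0)$. The weights $g_0$
and $f_0$ are strictly positive, so $U(0)\gg_KU'$. Estimate~\eqref{tail} applies
to $U'$ with a constant independent of $K$. Choose $R$ so that the pairs outside
$\Omega(R)$ contribute at most $\bar\chi/(2q)$ for large $L$. Then choose $K$
with $2^K>R$.

In $\Omega(R)$, the terms in which $r$ or $r'$ divides no power of $q$ tend to
zero as before. If $r>1$ divides a power of $q$, then $r\mid q^K$, and the product
of the first $K$ factors tends to $q^{-K}\sum_{0\le n<q^K}e(-nb/r)=0$. If $r=1$
and $v\ne0$, the product of the last $K$ factors is
$q^{-K}\sum_{0\le n<q^K}e(-nv/q^K)=0$. The same holds for $\phi$. Only the pair
$(0,0)$ remains, and its contribution tends to $\xi\bar\chi\ge\bar\chi/q$. Hence
$\Psi>0$.

By \eqref{dominate}, \eqref{limit} and dominated convergence,
\eqref{integral} equals $(c\Psi(\xi)+o(1))q^{\beta L}/\sqrt L$, uniformly in
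$\xi$. This is the stated formula, with
$\Phi(\log_q\xi)=c\Psi(\xi)\xi^{-\beta}\sqrt{\log q}$. A power of $q$ can be
represented with $\xi=1$ and with $\xi=1/q$. Hence $\Phi(-1)=\Phi(0)$, and
$\Phi$ extends continuously with period $1$.
\end{proof}

\section{Proof of Theorem~\ref{binary}}\label{sec:binary}

Write $s=s_2$, and let $H$ be the binary entropy function, in bits. For
$0<\alpha<1$ put $\rho=2\sqrt{\alpha(1-\alpha)}$ and
$$\delta(\alpha)=1-H(\alpha),\qquad
 \kappa(\alpha)=H\Big(\frac12-\frac{\rho}{2\sqrt{2-\rho}}\Big).$$
Both functions are invariant under $\alpha\mapsto1-\alpha$. Our first lemma gives
a weight with small Fourier transform that imitates independent bits, each equal
to $1$ with probability $\alpha$. We write $\langle\cdot\rangle$ for the mean over
the digits in base $Q$.

\begin{lem}\label{weight}
Let $\alpha\ne1/2$ and $\eps>0$. For all large $K$ there is a weight $g>0$ in base
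$Q=2^K$ with $\langle g\rangle=1$ and
$$\|g\|_*<Q^{\kappa(\alpha)+\eps},\qquad
 |\langle gs\rangle-\alpha K|<\eps K,\qquad
 \langle g\log_2g\rangle<(\delta(\alpha)+\eps)K.$$
\end{lem}

\begin{proof}
Let $\psi(d)=\big(Q\alpha^{s(d)}(1-\alpha)^{K-s(d)}\big)^{1/2}$. For
$\theta\in T_1$ put $\theta_i=2^{K-i}\theta$ and $c_i=|\cos\pi\theta_i|$. Then
$$|\wh\psi(\theta)|^2=\prod_{i=1}^K\frac{1+\rho\cos2\pi\theta_i}2 .$$
Choose $\theta$ at random with this probability. Given $\theta_{i-1}$, the two
possible values of $\theta_i$ have $\cos2\pi\theta_i=\pm c_{i-1}$. So
$(\theta_i)$ is a Markov chain, with transition probabilities
$(1\pm\rho c_{i-1})/2$.

Given the past, the expectation of $c_i^2$ is $(1+\rho c_{i-1}^2)/2$, and that of
$-\log_2((1+\rho\cos2\pi\theta_i)/2)$ is $H((1-\rho c_{i-1})/2)$. These variables
are bounded, since $\rho<1$. Chebyshev's inequality for sums of martingale
differences shows that, with probability $1-o(1)$ as $K\to\infty$,
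$$\frac1K\sum_{i<K}c_i^2=\frac1{2-\rho}+o(1),\qquad
 -\log_2|\wh\psi(\theta)|^2=\sum_{i<K}H\Big(\frac{1-\rho c_i}2\Big)+o(K).$$
The function $H((1-\sqrt x)/2)=1-\sum_{i\ge1}x^i/(2i(2i-1)\log2)$ is concave on
$[0,1]$. By Jensen's inequality, such $\theta$ satisfy
$|\wh\psi(\theta)|^2\ge Q^{-\kappa(\alpha)-o(1)}$. They therefore form a set
$\Theta$ with $|\Theta|\le Q^{\kappa(\alpha)+o(1)}$.

Let $\psi_0(d)$ be the positive multiple of
$\sum_{\theta\in\Theta}\wh\psi(\theta)e(\theta d)$ with
$\langle|\psi_0|^2\rangle=1$, and put
$$g=(1-1/K)|\psi_0|^2+1/K.$$
By Cauchy--Schwarz, $\sum_{T_1}|\wh\psi_0|\le|\Theta|^{1/2}$, so
$\sum_{T_1}|\wh g|\le|\Theta|$. Each character $d\mapsto e(\theta d)$ has
$\|\cdot\|_*\ll K$. Hence $\|g\|_*\ll K|\Theta|$, which gives the first
inequality.

By Parseval, $\langle|\psi_0-\psi|^2\rangle=o(1)$. So the probability
distributions $g/Q$ and $\psi^2/Q$ are at total variation distance $o(1)$. Their
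mean digit sums then differ by $o(K)$, and so do their entropies, by Fano's
inequality. For $\psi^2/Q$ these quantities are $\alpha K$ and $H(\alpha)K$.
\end{proof}

We shall use Chernoff's argument in the following form. Let $g>0$ be a weight
with $\langle g\rangle=1$ and $\|g\|_*<Q^\kappa$, and let $\varphi$ be a real
function of a digit. For a small fixed $\eta>0$, the \emph{tilts}
$g^\pm=ge^{\pm\eta\varphi}/\langle ge^{\pm\eta\varphi}\rangle$ still satisfy
$\|g^\pm\|_*<Q^\kappa$. Moreover
$\log(g^\pm/g)=\pm\eta(\varphi-\langle g\varphi\rangle)+O(\eta^2)$. If $\eta$ is
small in terms of $\eps$, then any sequence of at most $J$ digits $d_i$ with
$|\sum(\varphi(d_i)-\langle g\varphi\rangle)|>\eps J$ satisfies
\begin{equation}\label{chernoff}
 \prod g(d_i)\le e^{-cJ}\Big(\prod g^+(d_i)+\prod g^-(d_i)\Big).
\end{equation}

From now on we fix
$$\alpha_1=0.306,\qquad\alpha_2=0.3875,\qquad\eps=10^{-5},\qquad
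 \gamma=1-2\delta(\alpha_1)-\eps .$$
Direct evaluation gives
\begin{equation}\label{numbers}
\begin{gathered}
 \delta(\alpha_1)<0.1115,\qquad \kappa(\alpha_1)<0.32,\qquad \gamma>0.7769,\\
 \delta(\alpha_2)<0.0369,\qquad \kappa(\alpha_2)<0.1356.
\end{gathered}
\end{equation}
Given $P=2^k$, call an integer $m\in[0,P)$ \emph{light} if
$|s(m)-\alpha_1k|\le\eps k$, and \emph{heavy} if
$|s(m)-(1-\alpha_1)k|\le\eps k$. The point of the next lemma is that it holds for
every shift $u$.

\begin{lem}\label{local}
There are arbitrarily large $P=2^k$ for which one can find an odd integer
$\lambda\in[1,P)$ and a real $\lambda'\in[1,2)$ with the following properties.
\begin{enumerate}
\item[(i)] For every integer $u$, at least $P^\gamma$ heavy $y$ have
$(2\lambda y+u)\bmod P$ light.
\item[(ii)] For every real $u$, at least $P^\gamma$ heavy $y$ have $m\bmod P$
light for all integers $m$ with $|m-\lambda'y-u|\le5$.
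\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{weight} with $\eps/10$ to $1-\alpha_1$ and to $\alpha_1$. This
gives weights $f$ and $g$ in a large fixed base $Q=2^K$, with norms less than
$Q^{1/3}$. Let $P=Q^J$, and let $F$ be the product of $J$ copies of $f$. Let $G$
be the product of $J$ copies of $g$, modified as follows. For (i), the first
$J_0$ weights are replaced by $1$. For (ii), the last $J_0$ weights are replaced
by $1$, and the first by twice the indicator function of $[Q/4,3Q/4)$. The new
weights have norm $O(K)$, so $F$ and $G$ are $\frac13$-products.

For (i), consider
\begin{equation}\label{sum1}
 \frac1P\sum_{0\le y<P}F(y)G(2\lambda y+u)
 =\sum_{\theta\in T_J}\wh G(\theta)\wh F(-2\lambda\theta)e(\theta u).
\end{equation}
The term $\theta=0$ equals $1$. Let $\theta$ have order $2^i$. If
$1\le i\le KJ_0$, then $\wh G(\theta)=0$. For larger $i$, as $\lambda$ runs over
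the odd residues, $-2\lambda\theta$ is equidistributed over the points of order
$2^{i-1}$. By Lemma~\ref{mass}(b), the sum of the absolute values of the terms
with $\theta\ne0$ has mean over $\lambda$
$$\ll\sum_{i>KJ_0}2^{i/3}\,2^{i/3-i}\ll Q^{-J_0/3}.$$

For (ii), let $\Lambda(x)=\max(0,1-|x|)$, with Fourier transform
$\wh\Lambda(x)=(\sin(\pi x)/(\pi x))^2$. Consider
\begin{multline}\label{sum2}
 \frac1P\sum_{0\le y<P}\sum_{m\in\Z}F(y)G(m)\Lambda(\lambda'y+u-m)\\
 =\sum_{v\in\Z}\wh G(v/P)\wh\Lambda(v/P)\wh F(-\lambda'v/P)e(vu/P).
\end{multline}
The term $v=0$ equals $1$, and $\wh G(v/P)=0$ unless $Q^{J_0}\mid v$. In a range
$V\le|v|<2V$ we have $\wh\Lambda(v/P)\ll(1+V/P)^{-2}$, and Lemma~\ref{mass}(a)
gives
$$\sum_v|\wh G(v/P)|\ll V^{1/3}\Big(1+\frac VP\Big),\qquad
 \int_1^2|\wh F(-\lambda'v/P)|\,d\lambda'\ll V^{-2/3}\Big(1+\frac VP\Big).$$
So the sum of the absolute values of the terms with $v\ne0$ has mean
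$\ll Q^{-J_0/3}$ over $\lambda'$.

These sums of absolute values do not depend on $u$. The same estimates hold for
the eight pairs $(F,G)$ obtained by replacing $f$ by a tilt with
$\varphi\in\{s,\log_2f\}$, or $g$ by a tilt with $\varphi\in\{s,\log_2g\}$. Fix
$J_0$ large. For each large $J$ we can then choose $\lambda$ and $\lambda'$ so
that \eqref{sum1} and~\eqref{sum2} lie in $[1/2,3/2]$, for all nine pairs and all
$u$.

Put $m=2\lambda y+u$ in case (i). By~\eqref{chernoff}, for large $J$, a part at
least $1/4$ of the left side of \eqref{sum1} or~\eqref{sum2} comes from pairs
$(y,m)$ such that $y$ is heavy,
$$|s(m\bmod P)-\alpha_1k|\le\eps k/2,\qquad\text{and}\qquad
 F(y)G(m)\le P^{2\delta(\alpha_1)+\eps/2}.$$
These pairs involve at least $\frac14P^{\gamma+\eps/2}\ge P^\gamma$ values of
$y$. In case (ii) they have $m\bmod Q\in[Q/4,3Q/4)$. Changing $m$ by at most $6$
therefore changes $s(m\bmod P)$ by at most $K\le\eps k/2$.
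\end{proof}

Fix such $P$, $\lambda$ and $\lambda'$. We call the digits in base $P$
\emph{blocks}. Let $Z=P^T=2^\ell$ be large, and define
$$D_1(x)=s(x)-s(x^2\bmod Z),\qquad D_2(y)=s(y)-s(\lfloor y^2/Z\rfloor).$$

\begin{lem}\label{measures}
There are probability measures $\mu$ and $\nu$ on the integers in $[0,Z)$ with
the following properties.
\begin{enumerate}
\item[(a)] If $\mu(x)\nu(y)>0$, then $x$ is odd, and $D_1(x)$ and $D_2(y)$ are
within $2\eps\ell+O(1)$ of $0.388\,\ell$. Moreover $n=x+Zy$ satisfies
\begin{equation}\label{split}
 s(n^2)-s(n)=s(w)-D_1(x)-D_2(y)+O(1),
\end{equation}
where $w=(\lfloor x^2/Z\rfloor+2xy+Zy^2)\bmod Z^2$.
\item[(b)] Let $r\ge1$ be an integer, $B\ge1$ and $rB\le Z$. The intersection of
a residue class modulo $r$ with an interval of length $Z/B$ has measure
$\ll(rB)^{-\gamma}$, for both $\mu$ and $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
We build $x=\sum_{0\le i<T}x_iP^i$ from the lowest block, starting with
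$x_0=\lambda$. For $i\ge1$, block $i$ of $x^2$ is $(2\lambda x_i+u)\bmod P$,
where $u$ depends only on $x_0,\dots,x_{i-1}$. Choose $x_i$ uniformly among the
values given by Lemma~\ref{local}(i). This defines $\mu$.

We build $z=y/Z=\sum_{i=1}^Ty_iP^{-i}$ from the highest block, and let $z_i$ be
the partial sums. Choose $y_1,y_2$ to be the first two blocks of $\lambda'/2$.
Then $z$ and all $z_i$ with $i\ge2$ are within $P^{-2}$ of $\lambda'/2$. For
$i\ge3$ it follows that
$$|P^iz^2-P^iz_{i-1}^2-\lambda'y_i|\le3.$$
The $i$-th highest of the $T$ blocks of $\lfloor y^2/Z\rfloor$ is
$\lfloor P^iz^2\rfloor\bmod P$. Choose $y_i$ uniformly among the values given by
Lemma~\ref{local}(ii) with $u=P^iz_{i-1}^2$. This block is then light, whatever
the later choices. This defines $\nu$.

Apart from the initial ones, all blocks of $x$ and $y$ are heavy, and all blocks
of $x^2\bmod Z$ and $\lfloor y^2/Z\rfloor$ are light. This gives the estimates for
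$D_1$ and $D_2$, as $1-2\alpha_1=0.388$. We have
$$n^2=(x^2\bmod Z)+Zw+Z^3(\lfloor y^2/Z\rfloor+b)
 \quad\text{with }b\in\{0,1,2\}.$$
A light block is not $P-1$, so adding $b$ affects at most two blocks. This
proves~\eqref{split}.

For (b), note that each non-initial block takes any given value with conditional
probability at most $P^{-\gamma}$. For $\nu$, the interval leaves at most two
choices for the highest $\lfloor\log_PB\rfloor$ blocks. The congruence determines
the lowest $\lfloor\log_Pr\rfloor$ blocks from the others.

For $\mu$, write $r=2^ar'$ with $r'$ odd. The congruence modulo $2^a$ determines
the lowest $\lfloor a/k\rfloor$ blocks. Let $i=\lfloor\log_P(r'B)\rfloor$. Given
the other blocks, the integer formed by the highest $i$ blocks lies in a fixed
class modulo $r'$ and in an interval of length $P^i/B\le r'$. So it has at most
two possible values. In both cases the two ranges of blocks are disjoint, because
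$rB\le Z$, and (b) follows.
\end{proof}

For each $\theta$ modulo $1$, use Dirichlet's theorem to choose a reduced
fraction $b/r$ with $r\le Z$ and $|\theta-b/r|\le1/(rZ)$. Put
$B=\max(1,Z^2|\theta-b/r|)$. We call $rB$ the \emph{height} of $\theta$; it is at
most $Z$. The next lemma is a form of the double large sieve of Bombieri and
Iwaniec~\cite{BI}.

\begin{lem}\label{bilinear}
If $|a_1|,|a_2|\le1$, then
$$\sum_{x,y}\mu(x)\nu(y)a_1(x)a_2(y)e(2\theta xy)\ll(rB)^{1/2-\gamma}.$$
\end{lem}

\begin{proof}
Write $\theta=b/r+\zeta B/Z^2$, so that $|\zeta|\le1$, with equality if $B>1$.
Write $x=(I+x')Z/B$ and $y=(J+y')Z/B$, with integers $0\le I,J<B$ and
$x',y'\in[0,1)$. Then
$$\theta xy=\frac{bxy}r+\frac{\zeta IJ}B+\frac\zeta B(Iy'+x'J+x'y').$$
Each of the last three terms is a bounded function of $x$ times a bounded
function of $y$. Expanding their exponentials in power series, we may absorb
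them into $a_1$ and $a_2$ at the cost of a constant factor.

The remaining kernel $e(2bxy/r)e(2\zeta IJ/B)$ depends only on the cells
$(x\bmod r,I)$ and $(y\bmod r,J)$. It is the tensor product of two matrices. The
first has operator norm at most $\sqrt{2r}$, by orthogonality. The second has
norm $\ll\sqrt B$, by the large sieve inequality. By Lemma~\ref{measures}(b), the
two vectors of cell masses have Euclidean norm $\ll(rB)^{-\gamma/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{binary}]
Let $g$ be the weight of Lemma~\ref{weight} for $\alpha_2$, in a large fixed base
$Q=2^K$. Put $\kappa=0.136$, so that $\|g\|_*$ and $\|1\|_*$ are less than
$Q^\kappa$. Let $\ell$ be the largest multiple of $kK$ with $Z^2=4^\ell\le N$,
and write $Z^2=Q^M$.

By the pigeonhole principle, there are sets $X,Y$ in the supports of $\mu,\nu$,
of measure $\gg1/\ell$, on which $D_1$ and $D_2$ respectively are constant. Let
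$\Sigma=D_1+D_2+j$. By~\eqref{split}, it suffices to find $N^{0.74}$ pairs
$(x,y)\in X\times Y$ with $|s(w)-\Sigma|\le C_0$, for an absolute constant $C_0$.
Let $\E$ denote expectation for $\mu\times\nu$ conditioned on $X\times Y$.

\emph{The distribution of $w$.} Let $G$ be any $\kappa$-product of length $M$.
There are $O(R^2)$ points of $T_M$ of height at most $R$. By
Lemma~\ref{mass}(c), applied to dyadic ranges of $r$, the sum of $|\wh G|$ over
them is $\ll R^{2\kappa}$. If $\theta\in T_M$ has height $R$, then
$\E\,e(\theta w)\ll\ell^2R^{1/2-\gamma}$ by Lemma~\ref{bilinear}. Now
\eqref{numbers} gives $2\kappa+1/2-\gamma<-1/250$. Summing over dyadic ranges of
the height, we obtain
\begin{equation}\label{cut}
 \E\,G(w)=\sum_{\operatorname{height}(\theta)\le R}\wh G(\theta)\,\E\,e(\theta w)
 +O(\ell^2R^{-1/250}).
\end{equation}

Suppose that the first $I$ and the last $I$ weights of $G$ equal $1$, where
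$I=\lfloor\log^2\ell\rfloor$. Take $R=Q^{I/4}$, and let $\theta\ne0$ have height
at most $R$. If $r=1$, then $\theta=v/Q^M$ with $0<|v|\le R$, and the product of
the last $I$ factors of $\wh G(\theta)$ vanishes. If $r>1$, then
$\|\theta\|\ge1/(2R)$, and the product of the first $I$ factors has modulus at
most $R/Q^I=R^{-3}$. For such $G$ we therefore have
\begin{equation}\label{mean}
 \E\,G(w)=\wh G(0)+O(\ell^{-2}).
\end{equation}

We now choose $G$ of this kind, with $M_1$ weights equal to $g$ and the others
equal to $1$. Consider the mean of $s$ under the probability distribution $G/Z^2$
on $[0,Z^2)$. As $M_1$ goes from $0$ to $M-2I$, this mean moves in bounded steps
from $\ell$ to at most $(0.775+2\eps)\ell+O(I)$. By Lemma~\ref{measures}(a),
$|\Sigma-0.776\,\ell|\le4\eps\ell+O_j(1)$. So for large $\ell$ we can choose $M_1$
to make the mean $\Sigma+O(1)$.

\emph{The digit sum of $w$.} By continuity, there is an absolute
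$\tau_0\in(0,1/2)$ such that $G_\tau(m)=G(m)e(\tau s(m))$, for $0\le m<Z^2$,
defines a $\kappa$-product whenever $|\tau|\le\tau_0$. In the Fourier transform at
$\theta$ of any one of its weights, the digits $0,1,2$ have phases $0$,
$\tau-\theta$ and $\tau-2\theta$. Since $2(\tau-\theta)-(\tau-2\theta)=\tau$, this
transform has modulus at most $1-c\tau^2$. Hence
\begin{equation}\label{decay}
 |\wh G_\tau(\theta)|\le\exp(-c\tau^2\ell).
\end{equation}

If $\ell^{-2/5}\le|\tau|\le\tau_0$, apply~\eqref{cut} with $R$ a small power of
$\exp(\ell^{1/5})$. Together with~\eqref{decay}, this shows that $\E\,G_\tau(w)$
and $\wh G_\tau(0)$ are both $O(\ell^{-2})$. If $|\tau|<\ell^{-2/5}$, replace the
first $I$ and the last $I$ weights of $G_\tau$ by $1$. As $\E\,G(w)\ll1$, this
changes both quantities by $O(I|\tau|)$, and then~\eqref{mean} applies. Thus
\begin{equation}\label{compare}
 \int_{-\tau_0}^{\tau_0}|\E\,G_\tau(w)-\wh G_\tau(0)|\,d\tau
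 \ll I\ell^{-4/5}=o(\ell^{-1/2}).
\end{equation}

Put
$$W(x)=\Big(1-\frac{x^2}{C_0^2}\Big)
 \Big(\frac{\sin(\pi\tau_0x/2)}{\pi\tau_0x/2}\Big)^4 .$$
This is a minorant of the indicator function of $[-C_0,C_0]$. Its Fourier
transform $\wh W$ is continuous and supported in $[-\tau_0,\tau_0]$. Fix $C_0$ so
large that $\wh W(0)>0$. By~\eqref{compare},
$$\E\,G(w)W(s(w)-\Sigma)
 =\int_{-\tau_0}^{\tau_0}\wh W(\tau)e(-\tau\Sigma)\wh G_\tau(0)\,d\tau
 +o(\ell^{-1/2}).$$
Here $\wh G_\tau(0)$ is the characteristic function of a sum of independent
bounded variables, with mean $\Sigma+O(1)$ and variance $V\asymp\ell$. By the
central limit theorem, \eqref{decay} and dominated convergence, the integral is
asymptotic to $\wh W(0)/\sqrt{2\pi V}$. Therefore
\begin{equation}\label{lower}
 \E\,G(w)\mathbf 1_{|s(w)-\Sigma|\le C_0}\gg\ell^{-1/2}.
\end{equation}

\emph{The count.} Apply~\eqref{chernoff} with $\varphi=\log_2g$, and
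apply~\eqref{mean} to the two tilted products. This shows that the pairs with
$G(w)>Z^{2(\delta(\alpha_2)+2\eps)}$ contribute $O(e^{-c\ell})$
to~\eqref{lower}. By Lemma~\ref{measures}(b) with $r=1$ and $B=Z$, each pair in
$X\times Y$ has probability $\ll\ell^2Z^{-2\gamma}$. So the number of pairs with
$|s(w)-\Sigma|\le C_0$ is
$$\gg\ell^{-5/2}\,Z^{2(1-2\delta(\alpha_1)-\delta(\alpha_2)-3\eps)}.$$
By~\eqref{numbers}, $1-2\delta(\alpha_1)-\delta(\alpha_2)-3\eps>0.74007$. Since
$Z^2\gg N$, this number exceeds $N^{0.74}$ for large $N$. Distinct pairs give
distinct odd integers $n=x+Zy<N$, and the theorem follows.
\end{proof}

\end{document}
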